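\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\br}{\mathbf R}
\newcommand{\bu}{\mathbf U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Minimal affinizations as projective objects in exceptional types}
\author{Claude}
\date{Autonomous unpublished manuscript}

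\begin{abstract}
Chari and Greenstein proved that the graded limit of a Kirillov--Reshetikhin module of classical type is projective in a Serre subcategory, and obtained an alternating character formula. We determine, for every simple Lie algebra, the pairs of nodes $i,j$ for which this extends to all minimal affinizations of highest weight $a\omega_i^\vee+b\omega_j^\vee$, the subcategory being defined by the weight polytope. It extends if and only if the coefficients of $\alpha_i$ and $\alpha_j$ in each root differ by at most two. In particular, it extends for every pair in types $G_2$ and $E_6$, and it fails for exactly thirteen pairs, all in types $F_4$, $E_7$ and $E_8$.
\end{abstract}
\maketitle

\section*{Introduction}

Minimal affinizations \cite{Ch1} are the smallest simple modules with a given highest weight for the quantum loop algebra of a simple Lie algebra $\lie g$. When this weight is a multiple of a fundamental weight they are the Kirillov--Reshetikhin modules. Specializing at $q=1$ turns them into graded modules for the current algebra $\lie g[t]$, called graded limits, which can be studied by homological methods.

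In \cite{CG} Chari and Greenstein attached a Serre subcategory of graded modules to a dominant weight and a face of the root polytope. They presented its projective objects by generators and relations, and showed that their characters are determined by an alternating sum whose coefficients come from an exterior algebra. They proved that the Kirillov--Reshetikhin modules of classical type are among these projectives and conjectured the same for a large class of minimal affinizations. The conjecture was settled by Naoi \cite{N2,N3} and Sam \cite{S}. The method only reaches modules annihilated by $\lie g\otimes t^2$, so it misses most minimal affinizations of exceptional type; see \cite{MP} for $E_6$. The graded limits of type $G_2$ were described by Li and Naoi \cite{LN}, but their higher extensions were not considered there.

What makes the formula of \cite{CG} work is that the projective objects have no higher extensions with the subcategory, even when these are computed in the ambient category. We study this property for minimal affinizations of highest weight $\lambda=a\omega_i^\vee+b\omega_j^\vee$ in all types. Theorem~\ref{thm1} establishes it, together with the resulting character formula, whenever the coefficients of $\alpha_i$ and $\alpha_j$ in every root differ by at most two. For many pairs in type $E$, Theorem~\ref{thm2} gives in addition the exact analog of \cite[Theorem~2]{CG}. Theorem~\ref{thm3} shows that the hypothesis of Theorem~\ref{thm1} is necessary. Thus the natural extension of \cite{CG} to all minimal affinizations is false in types $F_4$, $E_7$ and $E_8$.

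For a single Demazure module, vanishing theorems of this kind go back to van der Kallen \cite{vdK}. For current algebras the closest results are those of Chari and Ion \cite{CI} and Kato \cite{Ka}. We borrow from that theory the use of adjunction between Demazure functors, and the case $a=0$ of Theorem~\ref{thm2} is essentially a consequence of it. Our modules are in general not Demazure modules, and Theorem~\ref{thm3} shows that the theory does not carry over to them without a hypothesis. Their realization inside a tensor product of two Demazure modules was conjectured by Moura \cite{M} and proved in many cases in \cite{LN,M,MP,N2,N3}. We include a short proof of the case that we need.

We do not treat weights supported on three or more nodes, nor, when $\lie g$ is not simply laced, weights outside the coweight lattice.

Section~\ref{MR} fixes the notation and states the results. Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{PT} and Theorem~\ref{thm3} in Section~\ref{NEG}. Section~\ref{MA} contains what is needed about graded limits, and an example.

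\section{The main results}\label{MR}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional complex simple Lie algebra with root system $R$ and positive roots $R^+$. The simple roots $\alpha_i$, $i\in I$, are numbered as in \cite{Bo}. We write $\theta$ for the highest root, $\rho$ for the half-sum of $R^+$, $x_\alpha^\pm$ for root vectors and $h_i$ for the simple coroots. Let $W$ be the Weyl group, $w_0$ its longest element, $P$ the weight lattice, $P^+$ the set of dominant weights and $\omega_i$ the fundamental weights. Normalize the invariant form by $(\theta,\theta)=2$ and set
$$\alpha^\vee=2\alpha/(\alpha,\alpha),\qquad \omega_i^\vee=2\omega_i/(\alpha_i,\alpha_i),\qquad \epsilon_i(\alpha)=(\omega_i^\vee,\alpha).$$
Thus $\epsilon_i(\alpha)$ is the coefficient of $\alpha_i$ in $\alpha$. The $\omega_i^\vee$ span the coweight lattice $P^\vee\subset P$, which equals $P$ if $\lie g$ is simply laced.

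\subsection{}
Let $\cG$ be the category of finite-dimensional $\bz$-graded $\lie g[t]$-modules. Its simple objects $V(\mu,s)$, $(\mu,s)\in P^+\times\bz$, are the simple $\lie g$-modules $V(\mu)$ placed in degree $s$. A vector of weight $\nu$ and degree $s$ is said to have weight $\nu+s\delta$. The graded character is written $\ch_t$, with $t=e(\delta)$.

For a finite set $\Gamma\subset P^+\times\bz$, let $\cG[\Gamma]$ be the Serre subcategory generated by the $V(\mu,s)$, $(\mu,s)\in\Gamma$. The projective cover $P(\mu,s)^\Gamma$ of $V(\mu,s)$ in $\cG[\Gamma]$ is the largest quotient of $\bu(\lie g[t])\otimes_{\bu(\lie g)}V(\mu,s)$ lying in $\cG[\Gamma]$. We call an object $M$ of $\cG[\Gamma]$ \emph{strongly projective} if $\Ext^p_{\cG}(M,N)=0$ for all $p>0$ and all $N$ in $\cG[\Gamma]$.

\subsection{}
Set
$$\Pi=\sum_{p\ge0}(-1)^p\ch_t{\textstyle\bigwedge^p}(t\lie g[t])=\prod_{k\ge1}\Big((1-t^k)^{|I|}\prod_{\alpha\in R}(1-t^ke(\alpha))\Big),$$
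and define integers $c^\nu_{\mu,k}$ by
$$\Pi\,\ch V(\nu)=\sum_{\mu,k}c^\nu_{\mu,k}\,t^k\ch V(\mu).$$
By \cite{GL}, $\Pi$ is an explicit alternating sum of irreducible characters. So the $c^\nu_{\mu,k}$ are alternating sums of tensor product multiplicities for $\lie g$. The Chevalley--Eilenberg resolution gives $\Ext^p_\cG(M,V(\mu,s))\cong\Hom_{\lie g}(H_p(t\lie g[t],M)[s],V(\mu))$, whence
\begin{equation}\label{euler}
\sum_p(-1)^p\dim\Ext^p_\cG(M,V(\mu,s))=\sum_{(\nu,r)}[M:V(\nu,r)]\,c^\nu_{\mu,s-r}.
\end{equation}

\subsection{}\label{MR.40}
For the rest of the paper
$$\lambda=a\omega_i^\vee+b\omega_j^\vee,\qquad a,b\in\bz_+,$$
where either $i\ne j$ and $a,b>0$, or $i=j$ and $a=0<b$. Let $L(\lambda)\in\cG$ be the graded limit of a minimal affinization of highest weight $\lambda$ (see Section~\ref{MA.10}).

For $k\in I$ let $\Omega_k$ be the set of $z\in P^\vee$ such that $\omega_k^\vee-wz\in\sum_l\bz_+\alpha_l^\vee$ for all $w\in W$. Put
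$$\cP_k=\conv\{z+\tfrac12(|\omega_k^\vee|^2-|z|^2)\delta: z\in\Omega_k\},$$
$$\Gamma(\lambda)=\{(\mu,s)\in P^+\times\bz:\mu+s\delta\in a\cP_i+b\cP_j\}.$$
We shall see in Section~\ref{PT.40} that $a\cP_i+b\cP_j$ is the convex hull of the weights of $L(\lambda)$.

\begin{thm}\label{thm1}
Suppose that $|\epsilon_i(\alpha)-\epsilon_j(\alpha)|\le2$ for all $\alpha\in R$. Then $L(\lambda)\cong P(\lambda,0)^{\Gamma(\lambda)}$, and this module is strongly projective in $\cG[\Gamma(\lambda)]$. Consequently, for all $(\mu,s)\in\Gamma(\lambda)$,
\begin{equation}\label{alt}
\sum_{(\nu,r)\in\Gamma(\lambda)}[L(\lambda):V(\nu,r)]\,c^\nu_{\mu,s-r}=\delta_{(\mu,s),(\lambda,0)}.
\end{equation}
\end{thm}

Since $c^\nu_{\mu,0}=\delta_{\mu,\nu}$ and $c^\nu_{\mu,k}=0$ for $k<0$, the system \eqref{alt} is unitriangular. Solving it gives a formula which is uniform in $\lie g$.

\begin{cor}
Under the hypothesis of Theorem~\ref{thm1},
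$$\ch_tL(\lambda)=\sum(-1)^p\,c^{\mu_0}_{\mu_1,s_1-s_0}\cdots c^{\mu_{p-1}}_{\mu_p,s_p-s_{p-1}}\,t^{s_p}\ch V(\mu_p).$$
The sum is over $p\ge0$ and all sequences $(\lambda,0)=(\mu_0,s_0),\dots,(\mu_p,s_p)$ in $\Gamma(\lambda)$ with $s_0<\dots<s_p$.\qed
\end{cor}

\subsection{}\label{MR.50}
Let $\wh{\lie g}$ be the untwisted affine Lie algebra of $\lie g$. It has simple roots $\alpha_k$, $k\in\wh I=I\sqcup\{0\}$, null root $\delta$, basic weight $\Lambda_0$ and Weyl group $\wh W$. For real weights, $\nu\le\nu'$ means that $\nu'-\nu$ is a non-negative real combination of simple roots. For $y\in\lie h^*_\br$ set $\hat y=y+\Lambda_0-\frac12|y|^2\delta$. Then
\begin{equation}\label{hat}
(\hat y,\hat z)=-\tfrac12|y-z|^2,\qquad(\hat y,\alpha+k\delta)=(y,\alpha)+k.
\end{equation}
The group $\wh W$ permutes the $\hat y$ with $y\in P^\vee$, and we transport this action to $P^\vee$. Let $\hat o_1$ and $\hat o_2$ be the dominant conjugates of $\wh{\omega_i^\vee}$ and $\wh{\omega_j^\vee}$. Set
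$$\xi^+=a\hat o_1+b\hat o_2,\qquad \kappa=a\wh{\omega_i^\vee}+b\wh{\omega_j^\vee}-\lambda,\qquad \cQ=\{\nu:w\nu\le\xi^+\text{ for all }w\in\wh W\}.$$
The set $\cQ$ is convex and $\wh W$-invariant, and $\kappa$ is a combination of $\Lambda_0$ and $\delta$. Since $|\nu|^2\le|\xi^+|^2$ on $\cQ$, the set
$$\wh\Gamma(\lambda)=\{(\mu,s)\in P^+\times\bz_+:\kappa+\mu+s\delta\in\cQ\}$$
is finite.

\begin{thm}\label{thm2}
Suppose that $\lie g$ is simply laced and $|\omega_i-\omega_j|^2\le2$, and let $\Gamma=\wh\Gamma(\lambda)$. Then $L(\lambda)\cong P(\lambda,0)^\Gamma$, and every $P(\nu,s)^\Gamma$ is strongly projective. The module $V(\lambda,0)$ has a finite projective resolution in $\cG[\Gamma]$ whose $p$th term contains $P(\nu,s)^\Gamma$ exactly $[H_p(t\lie g[t])\otimes V(\lambda,0):V(\nu,s)]$ times. In particular,
$$\sum_{(\nu,s)\in\Gamma}c^\lambda_{\nu,s}\ch_tP(\nu,s)^\Gamma=\ch V(\lambda).$$
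\end{thm}

In type $E_6$ this applies to all pairs of nodes except $\{1,4\}$ and $\{4,6\}$. Those two are covered by Theorem~\ref{thm1}.

\subsection{}\label{MR.60}
Our last result is the converse of Theorem~\ref{thm1}.

\begin{thm}\label{thm3}
Suppose that $\epsilon_j(\alpha)-\epsilon_i(\alpha)\ge3$ for some $\alpha\in R^+$. If $a$ is sufficiently large, and $b$ is sufficiently large in terms of $a$, then \eqref{alt} fails for some $(\mu,s)\in\Gamma(\lambda)$ with $s>0$. In particular, $L(\lambda)$ is not strongly projective in $\cG[\Gamma]$ for any $\Gamma\supset\Gamma(\lambda)$.
\end{thm}

This excludes every subcategory containing $L(\lambda)$ that is defined by requiring the weights to lie in a convex set. We make no claim about other subcategories. The pairs $(i,j)$ to which Theorem~\ref{thm3} applies are
\begin{equation}\label{list}
\begin{array}{ll}
F_4:&(1,3);\\
E_7:&(1,4),\ (7,4);\\
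E_8:&(1,4),\ (1,5),\ (2,4),\ (6,4),\ (7,4),\ (7,5),\ (8,3),\ (8,4),\ (8,5),\ (8,6).
\end{array}
\end{equation}
Indeed, in classical types all coefficients of positive roots lie between $0$ and $2$. For any other pair of nodes of exceptional type the tables in \cite{Bo} give $|\omega_i^\vee-\omega_j^\vee|^2\le4$, so that $|\epsilon_i(\alpha)-\epsilon_j(\alpha)|\le\sqrt8<3$. For the pairs in \eqref{list} a suitable root is given in Section~\ref{NEG.10}, and Lemma~\ref{PT.10} excludes the reversed pairs.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{PT}

\subsection{}\label{PT.10}
Suppose that $i\ne j$, and let $\lie l$ be the Levi subalgebra with simple roots $\alpha_k$, $k\ne i,j$. For $\tau\in\bz^2\setminus\{0\}$ let $\lie g_\tau$ be the sum of the root spaces with $(\epsilon_i(\alpha),\epsilon_j(\alpha))=\tau$. Call $\tau$ a \emph{restricted root} if $\lie g_\tau\ne0$. We identify it with the orthogonal projection of such a root $\alpha$ to $\br\omega_i+\br\omega_j$. Kostant \cite{Ko2} proved the following for restricted roots $\sigma,\tau$.
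\begin{enumerate}[(K1)]
\item The $\lie l$-module $\lie g_\tau$ is simple.
\item If $\sigma+\tau$ is a restricted root, then $[\lie g_\sigma,\lie g_\tau]=\lie g_{\sigma+\tau}$.
\item If $(\sigma,\tau)>0$ and $\sigma\ne\tau$, then $\tau-\sigma$ is a restricted root.
\end{enumerate}
Let $\alpha_{ij}\in R^+$ be the sum of the simple roots on the path from $i$ to $j$. It shows that $(1,1)$ is a restricted root.

\begin{lem}
After interchanging $i$ and $j$ if necessary,
\begin{equation}\label{order}
\epsilon_i(\alpha)\le\epsilon_j(\alpha)+1,\qquad\alpha\in R^+.
\end{equation}
\end{lem}
\begin{proof}
Suppose that both orders fail. Positive roots are built by adding one simple root at a time, so there are restricted roots $(p,p+2)$ and $(q+2,q)$ with $p,q\ge0$. Then the line $\{(m,m+2)\}$ contains restricted roots with $m>-1$ and with $m<-1$, while $(-1,1)$ is not one. Let $\tau_+$ and $\tau_-$ be the restricted roots nearest to $(-1,1)$ on these two sides, and let $\sigma=(1,1)$. By (K3), $(\tau_+,\sigma)\le0\le(\tau_-,\sigma)$. This is absurd, since $\tau_+-\tau_-$ is a positive multiple of $\sigma$.
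\end{proof}
We assume \eqref{order} from now on. It holds for the ordered pairs of Theorem~\ref{thm3}.

\subsection{}\label{PT.20}
Let $\wh{\lie b}=\wh{\lie h}\oplus\wh{\lie n}$ be the Borel subalgebra of $\wh{\lie g}$ with $\wh{\lie n}=\lie n^+\oplus t\lie g[t]$. For $J\subsetneq\wh I$ let $\wh{\lie p}_J$ be the standard parabolic subalgebra. Let $\wh P$ be the lattice generated by $P$, $\delta$ and the $\hat y$, $y\in P^\vee$. Let $\cB$ be the category of finite-dimensional weight $\wh{\lie b}$-modules with weights in $\wh P$. Its simple objects are the characters $\bc_\nu$, and
$$\Ext^p_\cB(M,\bc_\nu)\cong H_p(\wh{\lie n},M)_\nu^*.$$

Objects of $\cB$ are rational modules for a proalgebraic group, and we use the standard theory of induction to parabolic subgroups \cite[I.4, II.4, II.5]{Ja}. Restriction from $\cG$ to $\cB$ preserves all $\Ext$ groups. For $k\in\wh I$, restriction from $\wh{\lie p}_k$ has derived left and right adjoints. Composing them with restriction gives endofunctors $\LL_k,\RR_k$ of $D^b(\cB)$ with the following properties.
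\begin{enumerate}[(D1)]
\item $\Hom(\LL_kX,Y)\cong\Hom(X,\RR_kY)$.
\item If $(\nu,\alpha_k)\le0$, then $\RR_k\bc_\nu$ is a module with weights $\nu,\nu+\alpha_k,\dots,s_k\nu$, each of multiplicity one. Otherwise the weights of its cohomology lie strictly between $\nu$ and $s_k\nu$.
\item For a module $M$, the complex $\LL_kM$ has homology only in degrees $0$ and $1$. Its Euler characteristic is $\cD_k\ch M$, where
$$\cD_k=\frac{1-e(-\alpha_k)s_k}{1-e(-\alpha_k)}.$$
If $M$ is a $\wh{\lie p}_k$-module, then $\LL_kM\cong M$.
\end{enumerate}

\subsection{}\label{PT.30}
For $\eta\in\wh P$ conjugate to a dominant weight, let $v_\eta$ be an extremal vector of weight $\eta$ in the corresponding integrable highest weight module. For $y_1\in\wh Wo_1$ and $y_2\in\wh Wo_2$ set
$$T(y_1,y_2)=\bu(\wh{\lie b})(v_{a\hat y_1}\otimes v_{b\hat y_2}).$$
Its weights lie in $\cQ$. Call $(y_1,y_2)$ \emph{ordered} if no positive real root $\beta$ satisfies $(\hat y_1,\beta)<0<(\hat y_2,\beta)$.

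\begin{prop}
Let $(y_1,y_2)$ be ordered. Suppose that $(\hat y_1,\alpha_k)$ and $(\hat y_2,\alpha_k)$ are non-positive and not both zero. Then $(s_ky_1,s_ky_2)$ is ordered and $T(y_1,y_2)\cong\LL_kT(s_ky_1,s_ky_2)$.
\end{prop}
\begin{proof}
The first statement holds because $s_k$ permutes the positive roots other than $\alpha_k$. Write $T$ and $T'$ for the two modules. By \cite[Lemma~2.4]{N2}, $T=\bu(\wh{\lie p}_k)T'$.

For an ordered pair, the hypothesis holds whenever $(\hat y_1,\alpha_k)<0$. So we may repeat this step until $\hat y_1$ is dominant, and then reflect $y_2$ alone until $\hat y_2$ is dominant. This exhibits $T'$ and $T$ as generalized Demazure modules in the sense of \cite{LLM}. Their characters are given by the corresponding products of Demazure operators (\cite[Theorem~5]{LLM}, \cite[Theorem~2.2]{N2}), so $\ch T=\cD_k\ch T'$.

By (D3) the functor $H_1\LL_k$ is left exact and kills $T\supset T'$. Hence it kills $T'$. The surjection $H_0\LL_kT'\to T$ is then an isomorphism, by comparison of characters.
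\end{proof}

Let $u_1$ be the shortest element of $\wh W$ with $u_1o_1=y_1$, and $u_2$ the shortest with $u_1u_2o_2=y_2$. The proof shows that for an ordered pair
\begin{equation}\label{char}
\ch T(y_1,y_2)=\cD_{u_1}\big(e(a\hat o_1)\,\cD_{u_2}e(b\hat o_2)\big).
\end{equation}
The same argument gives the usual formula $\bu(\wh{\lie b})v_\eta\cong\LL_k(\bu(\wh{\lie b})v_{s_k\eta})$ when $(\eta,\alpha_k)<0$.

\subsection{}\label{PT.40}
By \eqref{hat} and \eqref{order}, the pair $(w_0\omega_i^\vee,w_0\omega_j^\vee)$ is ordered. The corresponding module is stable under $\lie g[t]$. Let $T(\lambda)\in\cG$ be its twist by $-\kappa$. The following is proved in Section~\ref{MA}.

\begin{prop}
We have $L(\lambda)\cong T(\lambda)$.
\end{prop}

The weights of a Demazure module have the same convex hull as its extremal weights. For the two factors of $T(\lambda)$ these hulls are, after twisting, $a\cP_i$ and $b\cP_j$. Moreover, the sum of a weight of the first factor and a weight of the second is a weight of $T(\lambda)$. Indeed, the corresponding matrix coefficients are non-zero elements of the graded dual of $\bu(\wh{\lie n})$, which is a domain, and their product is a matrix coefficient of $T(\lambda)$. So the convex hull of the weights of $T(\lambda)$ is $a\cP_i+b\cP_j$.

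\subsection{}\label{PT.50}
Call $(y_1,y_2)$ \emph{close} if $|(\hat y_1-\hat y_2,\beta)|\le2$ for every real root $\beta$. This condition is $\wh W$-invariant. Since $(\hat y_1,\beta)$ and $(\hat y_2,\beta)$ are integers, it implies
\begin{equation}\label{sign}
(\hat y_1+\hat y_2,\beta)>0\implies(\hat y_1,\beta)\ge0\ \text{ and }\ (\hat y_2,\beta)\ge0.
\end{equation}

\begin{lem}
If $(y_1,y_2)$ is close, then the functional $(\hat y_1+\hat y_2,\cdot)$ attains its maximum on $\cQ$ at $a\hat y_1+b\hat y_2$.
\end{lem}
\begin{proof}
We may assume that $\hat y_1+\hat y_2$ is dominant, with stabilizer $W_J$. The maximum is then attained at $\xi^+$. By \eqref{sign}, the $J$-dominant $W_J$-conjugates of $\hat y_1$ and $\hat y_2$ are dominant. So $\xi^+-a\hat y_1-b\hat y_2$ is a combination of the $\alpha_k$, $k\in J$, on which the functional vanishes.
\end{proof}

\subsection{}\label{PT.60}
The next result is the main step.

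\begin{prop}
Let $(y_1,y_2)$ be ordered and close. Put $T=T(y_1,y_2)$ and $\xi=a\hat y_1+b\hat y_2$. Let $\Phi$ be the set of positive real roots orthogonal to both $\hat y_1$ and $\hat y_2$.
\begin{enumerate}[{\rm(i)}]
\item If $\nu\in\cQ$ and $\Ext^\bullet_\cB(T,\bc_\nu)\ne0$, then $\nu\in\xi+\bz_+\Phi$. If moreover $|y_1-y_2|^2\le2$, then $\nu=\xi$.
\item $\Ext^p_\cB(T,\bc_\xi)=0$ for $p>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Set $\varphi=(\hat y_1+\hat y_2,\cdot)$. We use induction on the number of positive roots on which $\varphi$ is negative. This number is finite because $\varphi(\delta)>0$.

Suppose first that there are none, and let $J=\{k:\varphi(\alpha_k)=0\}$. Since the pair is ordered, $\hat y_1$ is dominant. So $\hat y_2$ is $J$-antidominant, and by \eqref{sign} it is $W_J$-conjugate to $\hat o_2$. Therefore $T=\bc_{a\hat y_1}\otimes V_J$, where $V_J$ is the simple $\wh{\lie p}_J$-module with lowest weight $b\hat y_2$.

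Write $\wh{\lie n}=\lie n_J\ltimes\wh{\lie n}^J$, where $\wh{\lie n}^J$ is the nilradical of $\wh{\lie p}_J$. The functional $\varphi$ is constant on the weights of $T$, zero on the roots of $\lie n_J$ and positive on those of $\wh{\lie n}^J$. For $\nu\in\cQ$ we have $\varphi(\nu)\le\varphi(\xi)$ by Lemma~\ref{PT.50}. Hence the chain complexes for $\wh{\lie n}$ and $\lie n_J$ agree in weight $\nu$, and $H_p(\wh{\lie n},T)_\nu=H_p(\lie n_J,T)_\nu$. By Kostant's theorem \cite{Ko1}, this space is non-zero only if
$$\nu=a\hat y_1+bw\hat y_2+\rho_J-w\rho_J,\qquad w\in W_J,\quad\ell(w)=p,$$
where $\rho_J$ is the half-sum of the roots of $\lie n_J$.

Suppose that $w\hat y_2\ne\hat y_2$. Since $w$ fixes $\hat y_1+\hat y_2$,
$$\hat y_1-w\hat y_2=\tfrac12(\hat y_1-\hat y_2)+\tfrac12w(\hat y_1-\hat y_2),$$
so the pair $(y_1,wy_2)$ is close. Furthermore,
$$(\hat y_1+w\hat y_2,\rho_J-w\rho_J)=(\hat y_1,\rho_J-w\rho_J)+(w\hat y_2-\hat y_2,\rho_J)>0,$$
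because $\hat y_1$ is dominant and $\hat y_2$ is $J$-antidominant. By Lemma~\ref{PT.50} applied to $(y_1,wy_2)$, we get $\nu\notin\cQ$, a contradiction.

Thus $w$ fixes $\hat y_2$. It then lies in the subgroup generated by the $s_k$ with $\alpha_k\in\Phi$. So $\nu-\xi=\rho_J-w\rho_J$ lies in $\bz_+\Phi$, and it vanishes only for $p=0$.

Assume in addition that $|y_1-y_2|^2\le2$. A root $\beta$ of $\lie n_J$ outside $\Phi$ satisfies $(\hat y_1-\hat y_2,\beta)\ge2$. By the Cauchy--Schwarz inequality its finite part is $y_1-y_2$, so there is at most one such root. If it exists, it is simple. Hence $\xi^+-\xi=b(\hat o_2-\hat y_2)$ involves no simple root from $\Phi$, and $\nu\le\xi^+$ forces $\rho_J=w\rho_J$. This completes the first case.

Suppose now that $\varphi(\alpha_k)<0$. By \eqref{sign} applied to $-\alpha_k$, Proposition~\ref{PT.30} is applicable. Denote by $T'$, $\xi'$, $\Phi'$, $\varphi'$ the data attached to $(s_ky_1,s_ky_2)$. Then $\xi'=s_k\xi$, $\Phi'=s_k\Phi$ and $\varphi'(\alpha_k)>0$. By (D1),
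$$\Ext^p_\cB(T,\bc_\nu)\cong\Hom(T',\RR_k\bc_\nu[p]).$$
Let $\nu\in\cQ$. The weights of the cohomology of $\RR_k\bc_\nu$ lie on the segment $[\nu,s_k\nu]\subset\cQ$. By induction, such a weight can contribute only if it lies in $\xi'+\bz_+\Phi'$. There $\varphi'$ takes its maximum on $\cQ$. Since $\varphi'(\alpha_k)>0$, only the upper end of the segment can contribute. By (D2), $\Ext^\bullet_\cB(T,\bc_\nu)$ is therefore zero if $(\nu,\alpha_k)>0$, and is isomorphic to $\Ext^\bullet_\cB(T',\bc_{s_k\nu})$ otherwise. Both assertions follow.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $y_1=w_0\omega_i^\vee$ and $y_2=w_0\omega_j^\vee$. This pair is ordered, and it is close by hypothesis. Let $\Psi$ be the finite set of positive real roots $\beta$ with $(\hat y_1,\beta)<0$ or $(\hat y_2,\beta)<0$. The other root spaces of $\wh{\lie n}$ kill the generator of $T(y_1,y_2)$. So by the PBW theorem the polytope $\cP=\kappa+a\cP_i+b\cP_j$ is contained in $\xi+\br_+\Psi$.

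Let $\hat\rho$ be the affine Weyl vector. Since the pair is ordered, for small $\varepsilon>0$ the functional $(\hat y_2+\varepsilon\hat y_1+\varepsilon^2\hat\rho,\cdot)$ is negative on $\Psi$ and positive on $\Phi$. Therefore $\cP\cap(\xi+\bz_+\Phi)=\{\xi\}$. Since $\cP\subset\cQ$, Proposition~\ref{PT.60} shows that $\Ext^p_\cB(T(y_1,y_2),\bc_\nu)=0$ for all $p>0$ and $\nu\in\cP$.

The polytope $\cP$ is convex and $W$-invariant. So after twisting by $\kappa$, all weights of an object $N$ of $\cG[\Gamma(\lambda)]$ lie in $\cP$. It follows that $\Ext^p_\cG(T(\lambda),N)=0$ for $p>0$. The module $T(\lambda)$ lies in $\cG[\Gamma(\lambda)]$ and is generated by $V(\lambda,0)$, so it is the projective cover of $V(\lambda,0)$. Now apply Proposition~\ref{PT.40} and \eqref{euler}.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{thm2}]
The pair $(w_0\omega_i,w_0\omega_j)$ is close by the Cauchy--Schwarz inequality. The $\kappa$-twist of any object of $\cG[\Gamma]$ has all its weights in $\cQ$. So Proposition~\ref{PT.60}, including the last statement of (i), shows that $T(\lambda)$ is strongly projective in $\cG[\Gamma]$. Hence $L(\lambda)\cong P(\lambda,0)^\Gamma$.

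For $(\nu,r)\in P^+\times\bz_+$, let $D(\nu,r)\in\cG$ be the twist by $-\kappa$ of the Demazure module $\bu(\wh{\lie b})v_\eta$, where $\eta=\kappa+w_0\nu+r\delta$. It has level $a+b$. Let $\eta^+$ be the dominant conjugate of $\eta$. If $(\nu,r)\in\Gamma$, then $\eta^+\le\xi^+$, and $D(\nu,r)$ lies in $\cG[\Gamma]$. We claim that
\begin{equation}\label{out}
\Ext^\bullet_\cG(D(\nu,r),N)=0\qquad\text{if }(\nu,r)\notin\Gamma\text{ and $N$ is in }\cG[\Gamma].
\end{equation}
Indeed, the Demazure module is obtained from $\bc_{\eta^+}$ by applying functors $\LL_k$. By (D2), the $\RR_k$ preserve the class of complexes whose cohomology has weights in $\cQ$. By (D1), it remains to note that $\Ext^\bullet_\cB(\bc_{\eta^+},\bc_\zeta)=0$ for $\zeta\in\cQ$. Otherwise $\eta^+\le\zeta\le\xi^+$, and $\eta$ would lie in $\cQ$.

Fix $m$ larger than all degrees occurring in $\Gamma$, and let $M_{\le m}$ be the quotient of $M$ by its part of degree greater than $m$. This operation is exact and does not change extensions into $\cG[\Gamma]$. For $(\mu,s)\in\Gamma$ put $\mathbf P=(\bu(\lie g[t])\otimes_{\bu(\lie g)}V(\mu,s))_{\le m}$. We use three known facts.
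\begin{itemize}
\item The induced module has a filtration by global Weyl modules. These are free over their highest weight algebras, hence are filtered by local Weyl modules \cite{CI}.
\item For simply laced $\lie g$, local Weyl modules are Demazure modules of level one \cite{FL}.
\item For simply laced $\lie g$, a $\lie g$-stable Demazure module of level $k$ is filtered by $\lie g$-stable Demazure modules of level $k+1$ \cite{Jo,N1}; see also \cite{Ka}.
\end{itemize}
Thus $\mathbf P$ has a finite filtration with quotients $D(\nu,r)_{\le m}$. By \eqref{out} we can rearrange it so that the quotients with $(\nu,r)\notin\Gamma$ form a submodule $K$. Then $\mathbf P/K$ lies in $\cG[\Gamma]$, and $\Ext^\bullet_\cG(K,N)=0$ for $N$ in $\cG[\Gamma]$. So $\mathbf P/K=P(\mu,s)^\Gamma$, and $\Ext^p_\cG(\mathbf P/K,N)\cong\Ext^p_\cG(\mathbf P,N)=0$ for $p>0$.

The minimal projective resolution of $V(\lambda,0)$ in $\cG[\Gamma]$ is finite, since the lowest degree increases at each step. Its terms are strongly projective, so it computes $\Ext_\cG$. The multiplicity of $P(\nu,s)^\Gamma$ in its $p$th term is therefore $\dim\Ext^p_\cG(V(\lambda,0),V(\nu,s))$, as required.
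\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{NEG}

\subsection{}\label{NEG.10}
Let $(i,j)$ be one of the pairs in \eqref{list}. In types $F_4$ and $E_7$ take $\alpha=\theta-\alpha_1$. In type $E_8$ take $\alpha=\theta-\alpha_8$ if $i=8$, and $\alpha=\theta-\alpha_8-\alpha_7-\alpha_6$ otherwise. In each case
$$\epsilon_j(\alpha)=\epsilon_j(\theta),\qquad 1\le\epsilon_i(\alpha)\le\epsilon_j(\alpha)-3.$$
Moreover, every root $\alpha'$ with $\epsilon_j(\alpha')=\epsilon_j(\theta)$ involves all the simple roots, as one sees from the highest roots of the proper subdiagrams. Put
$$y_1=w_0\omega_i^\vee,\qquad y_2=w_0\omega_j^\vee,\qquad\gamma=w_0\alpha,\qquad n=\epsilon_i(\alpha),\qquad\beta=-\gamma+n\delta.$$
Then $(\hat y_1,\beta)=0>(\hat y_2,\beta)$. Let
$$y=s_\beta y_2=y_2-(\epsilon_j(\alpha)-n)\gamma^\vee.$$
This point lies strictly between $y_2$ and $s_\gamma y_2$. Therefore $y,\,y+\gamma^\vee\in\Omega_j$ and $|y|<|y_2|$. Also
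\begin{equation}\label{gap}
(y,\gamma)=2n-\epsilon_j(\alpha)\le n-3.
\end{equation}
Write $\wh\cP_k=\conv\{\hat z:z\in\Omega_k\}$, so that $\kappa+a\cP_i+b\cP_j=a\wh\cP_i+b\wh\cP_j$. Let $C$ be the cone generated by $\wh\cP_j-\hat y$.

\begin{lem}
If $z\in\Omega_i$ and $(z,\gamma)\ge n$, then $\hat z$ is an interior point of $\wh\cP_i+C$ in the hyperplane of level one.
\end{lem}
\begin{proof}
We first check that $y$ is an interior point of $\conv(Wy_2)$. A linear functional maximized on this polytope at $y$ is maximized at $y_2$ and at $s_\gamma y_2$. Translate by $w_0$ and then by the stabilizer of $\omega_j^\vee$, so that the functional becomes dominant. It then vanishes on a root $\alpha'$ with $\epsilon_j(\alpha')=\epsilon_j(\theta)$, and so it is zero.

If the lemma fails, there is a non-zero linear functional $\psi$ on $\lie h^*_\br\oplus\br\delta$ which is maximized on $\wh\cP_i$ at $\hat z$ and on $\wh\cP_j$ at $\hat y$. The face of $\wh\cP_j$ of lowest degree is a translate of $\conv(Wy_2)$. The point $\hat y$ lies above an interior point of this face, in strictly larger degree. Hence $\psi(\delta)>0$, and we may take $\psi=(\hat x,\cdot)$.

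By \eqref{hat}, $z$ is a point of $\Omega_i$ nearest to $x$, and $y$ is a point of $\Omega_j$ nearest to $x$. Comparing $z$ with $z-\gamma^\vee\in\Omega_i$ gives $(x,\gamma)\ge(z,\gamma)-1\ge n-1$. Comparing $y$ with $y+\gamma^\vee\in\Omega_j$ gives $(x,\gamma)\le(y,\gamma)+1$. This contradicts \eqref{gap}.
\end{proof}

\subsection{}\label{NEG.20}
Write $\cD_u=\sum_{\sigma\le u}d_{u,\sigma}\sigma$, where the $d_{u,\sigma}$ lie in the field of fractions of $\bz[\wh P]$. Then \eqref{char} becomes a finite sum
\begin{equation}\label{loc}
\ch T(y_1,y_2)=\sum_{z_1,z_2}r_{z_1,z_2}\,e(a\hat z_1+b\hat z_2),\qquad r_{z_1,z_2}=\sum d_{u_1,\sigma_1}\,\sigma_1(d_{u_2,\sigma_2}).
\end{equation}
The second sum is over $\sigma_1\le u_1$ and $\sigma_2\le u_2$ with $\sigma_1o_1=z_1$ and $\sigma_1\sigma_2o_2=z_2$. In particular $z_1\in\Omega_i$, and $r_{z_1,z_2}$ does not depend on $a$ and $b$.

\begin{lem}
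We have $r_{y_1,y}\ne0$.
\end{lem}
\begin{proof}
Since $u_1$ is shortest, only $\sigma_1=u_1$ contributes, and $d_{u_1,u_1}\ne0$. Put $g_z=\sum_{\sigma o_2=z}d_{u_2,\sigma}$ and $z_0=u_1^{-1}y$. We must show that $g_{z_0}\ne0$.

The sum $\sum_zg_ze(b\hat z)$ is the character of the Demazure module with extremal weight $bu_1^{-1}\hat y_2$. The root $u_1^{-1}\beta$ is positive, because $u_1$ is shortest and $(\hat y_1,\beta)=0$. It pairs negatively with $u_1^{-1}\hat y_2$. So the reflected weight $b\hat z_0$ occurs in this module for every $b$.

Multiply the character by a common denominator of the $g_z$. Since $(\hat z_0,b\hat z_0)=0$, the maximum of $(\hat z_0,\cdot)$ on the exponents of the product is bounded below independently of $b$. If $g_{z_0}=0$, then by \eqref{hat} this maximum tends to $-\infty$ as $b$ grows, a contradiction.
\end{proof}

\subsection{}
Consider the operators $\sum_\sigma f_\sigma\sigma$ such that each $f_\sigma$ has at most simple poles, lying along the divisors $e(\beta')=1$ for real roots $\beta'$, and $f_\sigma+f_{s_{\beta'}\sigma}$ is regular along $e(\beta')=1$. They form a ring \cite[Theorem~1.4]{GKV}. This ring contains $\bz[\wh P]$ and the $\cD_k$, hence it contains $\cD_{u_1}e(a\hat o_1)\cD_{u_2}$. So there is a finite set $S$ of positive real roots, independent of $a$, such that all the
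$$p_z^{(a)}=\sum_{z_1}r_{z_1,z}\,e(a\hat z_1)\prod_{\beta'\in S}(1-e(\beta'))$$
are Laurent polynomials. Let $\Delta=\Pi\prod_{\alpha'\in R^+}(1-e(\alpha'))$, the product of the $1-e(\beta')$ over all positive affine roots with their multiplicities. Let $\Delta_S$ be the same product with the factors from $S$ omitted. By \eqref{loc},
\begin{equation}\label{sum}
\Delta\,\ch T(y_1,y_2)=\sum_ze(b\hat z)\,p_z^{(a)}\Delta_S.
\end{equation}
If a linear functional is positive on $\delta$, then only finitely many exponents of $\Delta_S$ lie below any given bound for it.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Choose a linear functional $\psi$ which is injective on $\wh P$, positive on $\delta$, and very close to $-(\gamma,\cdot)$. Taking the $\psi$-lowest exponent is a valuation on $\bz[\wh P]$, and it extends to the field of fractions. Among the $z_1$ with $r_{z_1,y}\ne0$, let $z^*$ be the one with $\psi(\hat z_1)$ minimal. By Lemma~\ref{NEG.20} and the choice of $\psi$, we have $(z^*,\gamma)\ge(y_1,\gamma)=n$.

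For large $a$, the $\psi$-lowest exponent of $p_y^{(a)}\Delta_S$ is $a\hat z^*+\zeta$, where $\zeta$ has level zero and does not depend on $a$. By Lemma~\ref{NEG.10}, for large $a$ we also have $a\hat z^*+\zeta-\rho\in a\wh\cP_i+C$. Fix such an $a$ and set
$$\eta=a\hat z^*+b\hat y+\zeta.$$
For large $b$ we then have $\eta-\rho\in a\wh\cP_i+b\wh\cP_j$.

If $z\ne y$, the functional $(\hat z,\cdot)$ is bounded below on the exponents of $p_z^{(a)}\Delta_S$, while $(\hat z,\eta-b\hat z)\to-\infty$ as $b\to\infty$. So for large $b$ only the term $z=y$ of \eqref{sum} contributes to $e(\eta)$, and the coefficient of $e(\eta)$ is non-zero.

Write $\Pi\ch_tT(\lambda)=\sum\chi_{\mu,s}t^s\ch V(\mu)$. Thus $\chi_{\mu,s}$ is the right hand side of \eqref{euler} for $M=T(\lambda)$. By the Weyl character formula,
$$\Delta\,\ch T(y_1,y_2)=\pm e(\kappa+\rho)\sum_{\mu,s}\chi_{\mu,s}t^s\sum_{w\in W}(-1)^{\ell(w)}e(w(\mu+\rho)).$$
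Hence $\eta-\rho=\kappa+w(\mu+\rho)+s\delta$ for some $w\in W$ and some $(\mu,s)$ with $\chi_{\mu,s}\ne0$. The polytope $a\cP_i+b\cP_j$ is convex and $W$-invariant, and $\mu\in\conv W(\mu+\rho)$. So $(\mu,s)\in\Gamma(\lambda)$. Finally, $s>0$ for large $b$, because $|y|<|y_2|$.

Thus \eqref{alt} fails. Since $\Hom_\cG(L(\lambda),V(\mu,s))=0$, it follows from \eqref{euler} that $\Ext^p_\cG(L(\lambda),V(\mu,s))\ne0$ for some $p>0$.
\end{proof}

\section{Graded limits of minimal affinizations}\label{MA}

\subsection{}\label{MA.10}
A minimal affinization, with its spectral parameters normalized to be powers of $q$, has a specialization at $q=1$ with the same character \cite{CP3}. The graded limit $L(\lambda)$ is obtained by restricting it to $\lie g[t]$ and shifting $t$ by $1$. It is a quotient of the local Weyl module, which is the finite-dimensional graded module generated by a vector $v$ with relations
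\begin{equation}\label{weyl}
\lie n^+[t]v=0,\qquad(h\otimes t^r)v=\delta_{r,0}\lambda(h)v,\qquad(x^-_{\alpha_k})^{\lambda(h_k)+1}v=0.
\end{equation}
For $i=j$, Proposition~\ref{PT.40} is known (\cite[Theorem~4]{FL} together with \cite{N4}). Assume that $i\ne j$. Let $M(\lambda)$ be defined by \eqref{weyl} and
\begin{equation}\label{thin}
(x^-_\alpha\otimes t)v=0,\qquad\alpha\in\{\alpha_i,\alpha_j,\alpha_{ij}\}.
\end{equation}
We shall prove that $M(\lambda)\cong L(\lambda)\cong T(\lambda)$. In particular, \eqref{weyl} and \eqref{thin} are defining relations for the projective objects $L(\lambda)$ of Theorems~\ref{thm1} and~\ref{thm2}.

As in \cite{M,N2,LN}, there are surjections
\begin{equation}\label{surj}
M(\lambda)\twoheadrightarrow L(\lambda)\twoheadrightarrow T(\lambda).
\end{equation}
For the first, recall from the classification \cite{Ch1,CP1,CP2} that the minimal affinization has no $\bu_q(\lie g)$-constituent of highest weight $\mu$ with $\lambda-\alpha_{ij}\le\mu<\lambda$. So the $\lie g$-submodule $t\lie g[t]L(\lambda)$ has no weight $\ge\lambda-\alpha_{ij}$, which gives \eqref{thin}. For the second, \cite[Theorem~5.1]{Ch2} and duality embed the minimal affinization in the tensor product, suitably ordered, of the Kirillov--Reshetikhin modules of highest weights $a\omega_i^\vee$ and $b\omega_j^\vee$. Their graded limits are the two Demazure modules used to define $T(\lambda)$.

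\subsection{}\label{MA.20}
\begin{lem}
In $M(\lambda)$ we have $(x^-_\alpha\otimes t^r)v=0$ for all $\alpha\in R^+$ and $r\ge\max(\epsilon_i(\alpha),\epsilon_j(\alpha))$.
\end{lem}
\begin{proof}
The stabilizer of the line $\bc v$ is a subalgebra containing $\lie l[t]$. By (K1) and \eqref{thin}, it contains $\lie g_{-\sigma}\otimes t\bc[t]$ for $\sigma=(1,0),(0,1),(1,1)$.

Let $\tau=(p,q)$ be a restricted root with, say, $p\ge q\ge0$ and $p\ge2$. Since $\tau=q(1,1)+(p-q)(1,0)$, we have $(\tau,\sigma)>0$ either for $\sigma=(1,1)$ with $q>0$, or for $\sigma=(1,0)$ with $p>q$. By (K3), $\tau-\sigma$ is a restricted root, and its larger coordinate is $p-1$. By (K2), $\lie g_{-\tau}=[\lie g_{-\sigma},\lie g_{\sigma-\tau}]$. The lemma follows by induction on $p$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Proposition~\ref{PT.40}]
By \eqref{surj} it suffices to show that $\dim M(\lambda)\le\dim T(\lambda)$. Let $G$ be the simply connected group of $\lie g$. Put $K=G[[t]]$, and let $K_1$ be the kernel of $K\to G$.

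Let $v_k$ be the extremal vector of weight $\wh{\omega_k^\vee}$. The closure $Y_k$ of $K[v_k]$ is a Schubert variety in the affine Grassmannian of the adjoint group \cite{Ku}. It is the union of the $K$-orbits $\Gr^z$, for $z\in\Omega_k$ dominant. Let $O$ be the $K$-orbit of $([v_i],[v_j])$, and $X\subset Y_i\times Y_j$ its closure.

The stabilizer of $([v_i],[v_j])$ is connected. Its Lie algebra is spanned by $(\lie h\oplus\lie n^+)[[t]]$ and the elements in Lemma~\ref{MA.20}. Taking matrix coefficients of $v$ therefore gives an injection
\begin{equation}\label{inj}
M(\lambda)^*\hookrightarrow H^0(O,\mathcal O(a,b)).
\end{equation}
If $\nu$ is the dominant conjugate of $\omega_j^\vee-\omega_i^\vee$, then
$$\dim O=\sum_{\alpha\in R^+}\max(\epsilon_i(\alpha),\epsilon_j(\alpha))=(\rho,\omega_i^\vee+\omega_j^\vee+\nu).$$

We claim that $X\setminus O$ has codimension at least two in $X$. First, $O$ is closed in $\Gr^{\omega_i^\vee}\times\Gr^{\omega_j^\vee}$. Indeed, this product is fibred in affine spaces over a product of two flag varieties. The orbit $O$ lies over the closed $G$-orbit and meets a fibre in a single $K_1$-orbit, and orbits of unipotent groups on affine varieties are closed. So at a point of $X\setminus O$ one of the two coordinates lies in a smaller orbit.

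The relative position of the two coordinates is bounded by $\nu$ on $X$. By the semismallness of convolution \cite[Lemma~4.4]{MV}, the part of $X$ whose second coordinate lies in $\Gr^z$ has dimension at most $(\rho,\omega_i^\vee+\nu+z)$. If $z\ne\omega_j^\vee$, then $(\rho,\omega_j^\vee-z)\ge2$, because no $\omega_j^\vee-\alpha_k^\vee$ is dominant. The first coordinate is treated in the same way, and the claim follows.

Consequently every section in \eqref{inj} extends to the normalization of $X$. Let $Z$ be the Bott--Samelson variety of the concatenation of reduced words for $u_1$ and $u_2$, taken for the pair $(w_0\omega_i^\vee,w_0\omega_j^\vee)$. The two partial products define a morphism $Z\to Y_i\times Y_j$. By the construction in Section~\ref{PT.30}, its image is the closure of the Iwahori orbit of $w_0([v_i],[v_j])$, which is $X$. Since $Z$ is smooth, this morphism factors through the normalization of $X$.

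Hence $M(\lambda)^*$ embeds in the space of sections of the pull-back of $\mathcal O(a,b)$ to $Z$. That space is computed by iterated induction, and by Proposition~\ref{PT.30} it has dimension $\dim T(\lambda)$.
\end{proof}

\subsection{}
As an illustration, let $\lie g$ be of type $G_2$ and $\lambda=\omega_1^\vee+\omega_2^\vee=3\omega_1+\omega_2$. Write $[m,n]$ for $\ch V(m\omega_1+n\omega_2)$. Then $\Pi=1-t[0,1]+t^2[3,0]-t^3[4,0]+O(t^5)$, while \cite{LN} gives
\begin{align*}
\ch_tL(\lambda)={}&[3,1]+t\big([3,0]+[2,1]+[0,2]\big)\\
&+t^2\big([2,0]+[3,0]+[0,1]+[0,2]\big)+2t^3[0,1]+t^4[0,0].
\end{align*}
This module is not annihilated by $\lie g\otimes t^2$, so \cite{CG} does not apply to it. For $(\mu,s)=(\omega_2,3)$, the contributions of degrees $3,2,1,0$ to \eqref{alt} are $2-4+3-1=0$. For $(\mu,s)=(0,4)$, the contributions of degrees $4,3,2$ are $1-2+1=0$, and the others vanish.

\end{document}
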